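\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Pseudo-differential operators on general modulation spaces]
{A criterion for boundedness \\ of pseudo-differential operators
\\ on general modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, by an inequality for local $\ell^2$ norms, the general
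modulation spaces $M(Y)$ on which all operators with symbols in
$S^m_{\delta,\delta}$ ($0<\delta<1$) are bounded. The same criterion governs
$S^m_{1,\delta}$ for weighted Lebesgue norms, for Orlicz and Lorentz norms,
and for all $Y$ when $m=0$. One explicit operator of order zero is unbounded
on every modulation invariant $M(Y)$ other than the amalgam spaces $W(L^2,E)$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Modulation spaces go back to Feichtinger \cite{F}. They measure a distribution
by the size of its Gabor coefficients $c(l,k)$, where $l\in\Z^n$ is a position
and $k\in\Z^n$ is a frequency. The mixed norm $\ell^{p,q}$ gives $M^{p,q}$.
In the coorbit theory of Feichtinger and Gr\"ochenig \cite{FG} one may use any
solid space $Y$ on which translations act, and we write $M(Y)$ for the
resulting space. For quasi-Banach versions see \cite{GS,TPT}.

Symbols in $S^0_{0,0}$ give bounded operators on $M^{p,q}$ (\cite{GH,Ta,To})
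and on these general spaces (\cite{TPT}). For $0<\delta<1$ the class
$S^0_{\delta,\delta}$ still acts on $L^2$, by Calder\'on and Vaillancourt
\cite{CV}. However, Sugimoto and Tomita \cite{ST1} found a symbol in
$S^m_{1,\delta}$ whose operator is unbounded on $M^{p,q}$, whenever
$1<p,q<\infty$ and $m>-|1/q-1/2|\delta n$. In \cite{ST2} they gave a sufficient
condition on $m$, which shows that this threshold is exact for $p=2$, and they
observed that it does not involve $\rho$ when $\delta\le\rho\le1$. Kato and
Tomita \cite{KT} proved that $S^0_{\alpha,\alpha}$ acts on the
$\alpha$-modulation spaces.

The results of \cite{ST1,ST2,KT} concern Lebesgue norms. Our aim is to find,
for a general $Y$, the property which decides whether a counterexample exists.
Cut the frequency space into cubes $Q$ such that $1+|\xi|\sim\lambda_Q$ on $Q$
and the side of $Q$ is about $\lambda_Q^\delta$. Let $tQ$ be the concentric
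dilate of $Q$, and put $\|c\|_{l,Q}=(\sum_{k\in Q}|c(l,k)|^2)^{1/2}$. We say
that $Y$ satisfies $(E_m)$ if there is an $N$ such that, for all $t\ge2$ and
all finitely supported $c,d$,
\[
\|d\|_{l,Q}\le\lambda_Q^m\|c\|_{l,tQ}\ \text{ for all } l,Q
\quad\Longrightarrow\quad \|d\|_Y\le t^N\|c\|_Y .
\]

\begin{thm}\label{1.1}
Let $0<\delta<1$, $m\in\R$, and let $Y$ be admissible in the sense of
Section \ref{section2}.
\begin{enumerate}
\item All operators with symbols in $S^m_{\delta,\delta}$ are bounded on
$M(Y)$ if and only if $Y$ satisfies $(E_m)$.
\item The same is true for $S^m_{1,\delta}$, provided that $m=0$, or that $Y$
is rearrangement invariant, or that
$\|c\|_Y=\|(\|c(\cdot,k)\|_E)_k\|_F$ with $\|\cdot\|_E$ translation invariant
and $F$ arbitrary.
\item There is a symbol $\sigma_0\in\bigcap_{\epsilon>0}S^0_{1,\epsilon}$,
independent of $Y$, with the following property. If the translations in $k$
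are uniformly bounded on $Y$, then $\sigma_0(X,D)$ is bounded on $M(Y)$ if and
only if $M(Y)$ is an amalgam space $W(L^2,E)$.
\end{enumerate}
\end{thm}

The theorem of \cite{ST1} follows from (2) with $Y=\ell^{p,q}$: take for $c$
and $d$, in one order or the other, multiples of a coordinate vector and of the
indicator of $\{0\}\times Q$. Some proviso is necessary in (2), because on a
general $M(Y)$ the critical order does depend on $\rho$. We shall show that
boundedness for $S^m_{1,\delta}$ always implies boundedness for
$S^{2m}_{\delta,\delta}$, and that the factor $2$ is optimal.

A general quasi-norm cannot be computed on test functions, and duality is not
available. We therefore construct symbols for which the Gabor coefficients of
the output dominate a prescribed sequence at every point. The tool for this is
Nazarov's solution \cite{N} of the coefficient problem, which extends the
theorem of de Leeuw, Kahane and Katznelson \cite{LKK}.

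\section{Main Result}\label{section2}

We write $\jb{\xi}=1+|\xi|$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
Throughout, $m\in\R$, $0\le\rho\le1$ and $0<\delta<1$. A smooth function
$\sigma$ is in $S^m_{\rho,\delta}$ when
\[
|\sigma|_N=\max_{|\alpha|+|\beta|\le N}\ \sup_{x,\xi}\
\jb{\xi}^{-m+\rho|\alpha|-\delta|\beta|}
|\partial_\xi^\alpha\partial_x^\beta\sigma(x,\xi)|<\infty
\]
for every $N$. The corresponding operators
\[
\sigma(X,D)f(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\sigma(x,\xi)\widehat f(\xi)\,d\xi
\]
form the class $\Op(S^m_{\rho,\delta})$.

Let $Y\ne\{0\}$ be a quasi-Banach space of sequences on $\Z^n\times\Z^n$, with
$\|c\|_Y=\infty$ for $c\notin Y$. We call $Y$ \emph{admissible} if, for some
$C,s>0$ and $0<\kappa\le1$,
\begin{itemize}
\item[(Y1)] $|d|\le|c|$ implies $\|d\|_Y\le\|c\|_Y$, and
$\|c\|_Y=\sup\{\|c\one_A\|_Y: A\text{ finite}\}$;
\item[(Y2)] $\|(\sum_i|c_i|^\kappa)^{1/\kappa}\|_Y^\kappa
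\le C\sum_i\|c_i\|_Y^\kappa$;
\item[(Y3)] $\|c(\cdot-z)\|_Y\le C\jb{z}^s\|c\|_Y$ for $z\in\Z^{2n}$.
\end{itemize}
Condition (Y2) corresponds to normality in \cite{TPT}, and it is automatic for
Banach spaces satisfying (Y1). It implies
$\|\sum c_i\|_Y^\kappa\le C\sum\|c_i\|_Y^\kappa$. By (Y1), the quasi-norm is
lower semicontinuous under pointwise convergence. Orlicz and Lorentz sequence
spaces are admissible. So are the spaces $\ell^{p,q}_\omega$ and
$\ell^{p,q}_{*,\omega}$ with quasi-norms
\[
\big\|\,\|\omega c\|_{\ell^p_l}\big\|_{\ell^q_k}
\quad\text{and}\quad
\big\|\,\|\omega c\|_{\ell^q_k}\big\|_{\ell^p_l}
\qquad(0<p,q\le\infty),
\]
where $\omega>0$ is moderate, that is, $\omega(y+z)\le C\jb{z}^s\omega(y)$.

For $g\in\calS$ and $f\in\calS'$ put
$V_gf(l,k)=\int f(x)\overline{g(x-l)}e^{-ik\cdot x}\,dx$. Fix a real
$\gamma\in C_c^\infty((-1,1)^n)$ with $\sum_l\gamma(x-l)^2=1$, and set
\[
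M(Y)=\{f\in\calS':\ \|f\|_{M(Y)}=\|V_\gamma f\|_Y<\infty\}.
\]
Expanding each $\gamma(\cdot-l)f$ in a Fourier series gives
\begin{equation}\label{exp}
f=(2\pi)^{-n}\sum_{l,k}V_\gamma f(l,k)\,e^{ik\cdot x}\gamma(x-l).
\end{equation}
Convolution with a rapidly decreasing sequence is bounded on $Y$. Hence, for
each $g\in\calS$,
\begin{equation}\label{win}
\|V_gf\|_Y\le C\|f\|_{M(Y)},\qquad
\Big\|\sum_{l,k}c(l,k)e^{ik\cdot x}g(x-l)\Big\|_{M(Y)}\le C\|c\|_Y .
\end{equation}
The space $M(\ell^{p,q}_\omega)$ is the usual $M^{p,q}_\omega$
(\cite[Chapter 12]{G}, \cite{GS}). If $E$ is a sequence space on $\Z^n$
satisfying (Y1)--(Y3), then $W(L^2,E)$ denotes the space with quasi-norm
$\|(\|\gamma(\cdot-l)f\|_{L^2})_l\|_E$.

We write $\sigma(X,D)\in\calL(M(Y),M(Z))$, or $\calL(M(Y))$ if $Y=Z$, when
$\|\sigma(X,D)f\|_{M(Z)}\le C\|f\|_{M(Y)}$ for $f\in\calS$. Since $\sigma(X,D)$
is continuous on $\calS'$, such an estimate extends to all $f\in M(Y)$ by
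\eqref{exp}, \eqref{win} and lower semicontinuity.

Next we fix the cubes, which form coverings of the type used for
$\alpha$-modulation spaces \cite{Gr}. All cubes are half-open. Let
\[
A_0=[-1,1)^n,\qquad A_j=[-2^j,2^j)^n\setminus[-2^{j-1},2^{j-1})^n\quad(j\ge1).
\]
The partition $\calQ_\rho$ is obtained by cutting $A_0$ into unit cubes and
$A_j$ into dyadic cubes of side $2^{\lfloor\rho(j-1)\rfloor}$. For
$P\in\calQ_\rho$ with $P\subset A_j$ we put $\lambda_P=2^j$ and let $r_P$ be
its side. Then $\lambda_P^\rho/4\le r_P\le\lambda_P^\rho$, and
$\jb{\xi}\sim\lambda_P$ on $2P$. For $A\subset\R^n$ let
\[
\|c\|_{l,A}=\Big(\sum_{k\in A}|c(l,k)|^2\Big)^{1/2},\qquad
[c]_{l,A}=
\begin{cases}
\|c\|_{l,A}&\text{if }\rho\ge\delta,\\
\sum_{P\in\calQ_\rho}\|c\|_{l,P\cap A}&\text{if }\rho<\delta.
\end{cases}
\]
The pair $(Y,Z)$ satisfies $(E_{m,\rho})$ if there is an $N$ such that
$\|d\|_Z\le t^N\|c\|_Y$ whenever $t\ge2$, the sequences $c,d$ are finitely
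supported, and
\begin{equation}\label{dom}
\|d\|_{l,Q}\le\lambda_Q^m\,[c]_{l,tQ}
\qquad\text{for all }l\in\Z^n,\ Q\in\calQ_\delta .
\end{equation}
For $Y=Z$ and $\rho\ge\delta$ this is $(E_m)$. We say that $Y$ has
\emph{property} (T) if different frequencies can be translated independently:
\[
\|c(l+\tau(k),k)\|_Y\le C\|c\|_Y\qquad\text{for all maps }\tau:\Z^n\to\Z^n .
\]
Both kinds of spaces named in Theorem \ref{1.1} (2) have this property.

Finally we define $\sigma_0$. For each power of two $R$, a tensor product of
Rudin--Shapiro polynomials \cite{R} gives a choice of signs such that
\[
U_R(x)=R^{-n/2}\sum_{k\in[-R,R)^n}\pm e^{ik\cdot x}
\quad\text{satisfies}\quad\|U_R\|_{L^\infty}\le2^n .
\]
Fix $\eta\in C_c^\infty((-3/4,3/4)^n)$ equal to $1$ on $[-5/8,5/8]^n$. Let
$R_j$ be the largest power of two not exceeding $j$, let
$\mathbf e=(1,\dots,1)$, and put
\begin{equation}\label{sigma0}
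\sigma_0(x,\xi)=\sum_{j\ge1}U_{R_j}(x)\,\eta(4^{-j}\xi-2\mathbf e).
\end{equation}
The terms have disjoint supports, so Bernstein's inequality gives
\[
|\partial_\xi^\alpha\partial_x^\beta\sigma_0(x,\xi)|
\le C_{\alpha,\beta}\jb{\xi}^{-|\alpha|}\log^{|\beta|}(2+|\xi|).
\]
Thus $\sigma_0\in S^0_{1,\epsilon}$ for every $\epsilon>0$.

Theorem \ref{1.1} is contained in the following three statements.

\begin{thm}\label{2.1}
Let $Y,Z$ be admissible. If $(Y,Z)$ satisfies $(E_{m,\rho})$, then
$\Op(S^m_{\rho,\delta})\subset\calL(M(Y),M(Z))$. The converse holds in each of
these cases:
\begin{enumerate}
\item $\rho\le\delta$;
\item $Y$ and $Z$ have property {\rm (T)};
\item $Y=Z=\ell^{p,q}_\omega$ or $Y=Z=\ell^{p,q}_{*,\omega}$, with any moderate
weight $\omega(l,k)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{2.2}
For every admissible $Y$,
\[
\Op(S^m_{1,\delta})\subset\calL(M(Y))\quad\Longrightarrow\quad
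\Op(S^{2m}_{\delta,\delta})\subset\calL(M(Y)).
\]
The factor $2$ cannot be lowered. For $\delta\le1/2$ there is an admissible
Banach space $Y$, on which all translations are isometric, such that
$\Op(S^m_{1,\delta})\subset\calL(M(Y))$ for all $m<-\delta n/2$, whereas
$\Op(S^m_{\delta,\delta})\not\subset\calL(M(Y))$ for all $m>-\delta n$.
\end{thm}

\begin{thm}\label{2.3}
Let $Y$ be admissible, and suppose that the translations in $k$ are uniformly
bounded on $Y$. For $\delta\le\rho\le1$ the following are equivalent:
\begin{enumerate}
\item $\Op(S^0_{\rho,\delta})\subset\calL(M(Y))$;
\item $\sigma_0(X,D)\in\calL(M(Y))$;
\item $M(Y)=W(L^2,E)$ for some $E$, with equivalent quasi-norms.
\end{enumerate}
\end{thm}

When $\rho>\delta$ and none of these results gives an equivalence, we have only
the less explicit necessary and sufficient condition of Lemma \ref{3.1}. We now
evaluate $(E_m)$ for two families of spaces.

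\begin{cor}\label{2.4}
Let $\delta\le\rho\le1$, $0<p,q\le\infty$, and let $w=w(k)$ be moderate. Put
\[
1/u=\big(1/q-\min(1/p,1/2)\big)_+,\qquad 1/v=\big(\max(1/p,1/2)-1/q\big)_+ .
\]
Then $\Op(S^m_{\rho,\delta})\subset\calL(M^{p,q}_w)$ if and only if, for some $N$,
\begin{equation}\label{weight}
\lambda_Q^m\,\|w\|_{\ell^u(Q)}\,\|1/w\|_{\ell^v(tQ)}\le t^N
\qquad\text{for all }Q\in\calQ_\delta,\ t\ge2 .
\end{equation}
\end{cor}

For $w=1$ this reads $m\le-(1/u+1/v)\delta n$, and $1/u+1/v$ is the diameter of
the set $\{1/p,1/q,1/2\}$.

Given a finite sequence $x=(x_i)$ and powers of two $\mathbf N=(N_i)$, let
$D^\beta_{\mathbf N}x$ be the sequence in which each $x_i$ is replaced by $N_i$
copies of $N_i^{-\beta}x_i$.

\begin{cor}\label{2.5}
Let $\delta\le\rho\le1$, and let $Y$ be admissible and rearrangement invariant
on $\Z^{2n}$. If $m=-\theta\delta n$ with $\theta>0$, then
$\Op(S^m_{\rho,\delta})\subset\calL(M(Y))$ if and only if
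\begin{equation}\label{dil}
C^{-1}\|D^{1/2+\theta}_{\mathbf N}x\|_Y\le\|x\|_Y
\le C\|D^{1/2-\theta}_{\mathbf N}x\|_Y
\qquad\text{for all }x,\mathbf N .
\end{equation}
For a Lorentz space $Y=\ell(q,r)$ with $0<q<\infty$, $0<r\le\infty$, $r\ne q$,
the inclusion holds for a real $m$ if and only if $m<-|1/q-1/2|\delta n$.
\end{cor}

So on Lorentz modulation spaces there is a counterexample at the critical order
itself, unlike on $M^{q,q}$.

\section{Proof}\label{section3}

We give $\T^n=\R^n/2\pi\Z^n$ measure one and write $\widehat a(k)$ for the
Fourier coefficients of a periodic function $a$. The notation $t^{O(1)}$ means a
power of $t\ge2$ whose exponent does not depend on $t$, on the cubes or on the
sequences.

For a family $a=(a_{l,P})_{l\in\Z^n,P\in\calQ_\rho}$ in $C^\infty(\T^n)$ and a
finitely supported $c$, put
\begin{align*}
T_ac(l,k)&=\sum_{P\in\calQ_\rho}\sum_{h\in P}\widehat a_{l,P}(k-h)\,c(l,h),\\
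|a|_N&=\sup_{l,P}\max_{|\beta|\le N}
\lambda_P^{-m-\delta|\beta|}\|\partial^\beta a_{l,P}\|_{L^\infty}.
\end{align*}
The first lemma transfers the problem to these operators. One direction uses the
expansion into elementary symbols of Coifman and Meyer \cite{CM}. The other uses
band-limited building blocks like those of \cite{ST1}.

\begin{lem}\label{3.1}
We have $\Op(S^m_{\rho,\delta})\subset\calL(M(Y),M(Z))$ if and only if there are
$C,N$ such that, for all $a$ and all finitely supported $c$,
\begin{equation}\label{model}
\|T_ac\|_Z\le C|a|_N\|c\|_Y .
\end{equation}
\end{lem}

\begin{proof}
Let $\eta_P(\xi)=\eta((\xi-\xi_P)/r_P)$, where $\xi_P$ is the center of $P$.
This function is supported in the interior of $2P$ and equals $1$ on
$P+[-1/8,1/8]^n$.

Assume \eqref{model}, and let $\sigma\in S^m_{\rho,\delta}$. By \eqref{exp} and
lower semicontinuity, it suffices to prove $\|\sigma(X,D)f\|_{M(Z)}\le C\|c\|_Y$
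for finite sums $f=\sum c(l,h)e^{ih\cdot x}\gamma(x-l)$. For $l,\mu\in\Z^n$
define
\[
s_{l,\mu}(x,\xi)=\gamma(x-l)\int e^{i(x-l+\mu)\cdot\zeta}\,
\sigma(x,\xi+\zeta)\,\widehat\gamma(\zeta)\,d\zeta
\]
for $x\in l+[-\pi,\pi)^n$, and extend it periodically in $x$. Then
\[
V_\gamma[\sigma(X,D)f](l,k)
=\sum_{\mu,h}\widehat{s_{l,\mu}(\cdot,h)}(k-h)\,c(l-\mu,h).
\]
Integration by parts in $\zeta$ and Peetre's inequality give, for every $L$,
\[
|\partial_\xi^\alpha\partial_x^\beta s_{l,\mu}(x,\xi)|
\le C_{\alpha,\beta,L}\jb{\mu}^{-L}\jb{\xi}^{m-\rho|\alpha|+\delta|\beta|}.
\]
Expand $\eta_P(\xi)s_{l,\mu}(x,\xi)$ in a Fourier series in $\xi$ on $2P$. For
$h\in P$ we get
\[
s_{l,\mu}(x,h)=\sum_{\nu\in\Z^n}a^{\mu,\nu}_{l,P}(x)\,e^{i\pi\nu\cdot h/r_P},
\qquad |a^{\mu,\nu}|_N\le C_{N,L}\jb{\mu}^{-L}\jb{\nu}^{-L}.
\]
Therefore $V_\gamma[\sigma(X,D)f]=\sum_{\mu,\nu}T_{a^{\mu,\nu}}c^{\mu,\nu}$,
where $|c^{\mu,\nu}(l,h)|=|c(l-\mu,h)|$. For large $L$, the required bound
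follows from \eqref{model}, (Y3) for $Y$ and (Y2) for $Z$.

Conversely, assume the inclusion. The operator quasi-norm is lower
semicontinuous on the Fr\'echet space $S^m_{\rho,\delta}$, so by Baire's theorem
it is at most $C|\sigma|_N$ for some $C,N$. Choose $\Phi\in\calS$ with spectrum
in $[-1/8,1/8]^n$ such that $\Phi(0)=1$ and $\Phi=0$ on $64\Z^n\setminus\{0\}$.
For instance, multiply $\prod_i\sin(\pi x_i/64)/(\pi x_i/64)$ by a suitable
Schwartz function with spectrum in $[-1/16,1/16]^n$. Choose $\Psi\in\calS$ with
$\widehat\Psi$ supported in $[-1/2,1/2]^n$ and equal to $1$ on $[-1/4,1/4]^n$.
By Plancherel's theorem,
\begin{equation}\label{exact}
V_\Psi[bG](l,k)=\widehat b(k)\,G(l)
\end{equation}
if $b\in C^\infty(\T^n)$ and $G\in\calS$ has spectrum in $[-1/4,1/4]^n$.

Each cube $2P$ meets a bounded number of the others. After splitting $c$ into a
bounded number of parts, we may thus assume that it is supported in
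$\Gamma\times\bigcup_{P\in\calP}P$. Here $\Gamma$ is a finite subset of a coset
of $64\Z^n$, and $\calP\subset\calQ_\rho$ is a finite family for which the cubes
$2P$ are disjoint. Put
\begin{equation}\label{test}
\sigma=\sum_{l\in\Gamma}\sum_{P\in\calP}\Phi(x-l)a_{l,P}(x)\eta_P(\xi),
\qquad f=\sum_{l,h}c(l,h)e^{ih\cdot x}\Phi(x-l).
\end{equation}
Then $|\sigma|_N\le C|a|_N$, and
\[
\sigma(X,D)f=\sum_{l_1,l_2\in\Gamma}\Phi(x-l_1)\Phi(x-l_2)
\sum_{P\in\calP}a_{l_1,P}(x)\sum_{h\in P}c(l_2,h)e^{ih\cdot x}.
\]
By \eqref{exact}, $V_\Psi[\sigma(X,D)f]=T_ac$ on $\Gamma\times\Z^n$. Since $T_ac$
vanishes elsewhere, \eqref{win} gives \eqref{model}.
\end{proof}

The next lemma and the method of its proof are due to Nazarov \cite{N}. We
include the short argument for the form that we need.

\begin{lem}\label{3.2}
Let $e_k$ be finitely many functions of modulus one on a probability space
$(\Omega,\mu)$, such that $\|\sum b_ke_k\|_{L^2}\le K\|b\|_{\ell^2}$ for all
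$b$. For every sequence $d$ there is a function $g$ with
\[
|g|\le(1+K^2)^{3/2}\|d\|_{\ell^2}
\quad\text{and}\quad
\Big|\int g\,\overline{e_k}\,d\mu\Big|\ge|d_k|\quad\text{for all }k .
\]
\end{lem}

\begin{proof}
We may assume $d_k>0$ and $\|d\|_{\ell^2}=1$. The function
$H(z)=(1+|z|^2)^{1/2}$ on $\mathbb C=\R^2$ has gradient $z/H(z)$ and Hessian at
least $H(z)^{-3}I$. Among the sums $u=\sum\epsilon_kd_ke_k$ with
$\epsilon_k=\pm1$, take one which maximizes $\int H(u)\,d\mu$.

Fix $k$ and put $v=-2\epsilon_kd_ke_k$. For $0\le s\le1$ we have
$\|u+sv\|_{L^2}\le K$, so Jensen's inequality gives
$\int H(u+sv)^{-3}d\mu\ge(1+K^2)^{-3/2}$. Since $u+v$ is one of the competing
sums, Taylor's formula yields
\[
0\ge\int\big(H(u+v)-H(u)\big)\,d\mu
\ge-2d_k\Big|\int\frac{u}{H(u)}\,\overline{e_k}\,d\mu\Big|
+2d_k^2(1+K^2)^{-3/2}.
\]
Hence we can take $g=(1+K^2)^{3/2}u/H(u)$.
\end{proof}

\begin{lem}\label{3.3}
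Let $c,d$ be sequences on $\Z^n$ supported in a cube $W$ of integer side $R$,
and suppose that $\|d\|_{\ell^2}\le\theta\sum_{P\in\calQ_\rho}\|c\|_{\ell^2(P)}$.
Then there are a sequence $\tilde c$ with $|\tilde c|=|c|$ and trigonometric
polynomials $a_P$ with spectra in $[-2R,2R]^n$ such that
$\|a_P\|_{L^\infty}\le C_n\theta$ and
\[
\Big|\sum_P\sum_{h\in P}\widehat a_P(k-h)\,\tilde c(h)\Big|\ge|d(k)|
\qquad\text{for all }k .
\]
\end{lem}

\begin{proof}
We may assume $c\neq0$. Put $\alpha_P=\|c\|_{\ell^2(P)}$ and
$\alpha=\sum\alpha_P$, and discard those $P$ with $\alpha_P=0$. Averaging over
signs, we find $\tilde c(h)=\pm c(h)$ such that
$F_P=\sum_{h\in P}\tilde c(h)e^{ih\cdot x}$ satisfies
$\|F_P\|_{L^4}^4\le3\alpha_P^4$. By the Paley--Zygmund inequality, the set
$\Omega_P=\{x\in\T^n:|F_P(x)|\ge\alpha_P/2\}$ has measure at least $3/16$.

Let $\Omega$ be the disjoint union of the $\Omega_P$, with the probability
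measure $\mu$ whose density on $\Omega_P$ is $\alpha_P/(\alpha|\Omega_P|)$. The
functions $e^{ik\cdot x}$, $k\in W$, satisfy the hypothesis of Lemma \ref{3.2}
with $K^2=16/3$. Let $g$ be given by that lemma, and let $g_P$ be its
restriction to $\Omega_P$. Put
\[
b_P=\frac{\alpha_P}{\alpha|\Omega_P|}\,\frac{g_P}{F_P}\ \text{ on }\Omega_P,
\qquad b_P=0\ \text{ on }\T^n\setminus\Omega_P .
\]
Then $|b_P|\le C\|d\|_{\ell^2}/\alpha\le C\theta$, and
$\sum_P\widehat{b_PF_P}(k)=\int ge^{-ik\cdot x}d\mu$ has modulus at least
$|d(k)|$ for $k\in W$. These sums involve only the Fourier coefficients of $b_P$
in $[-R,R]^n$. We may therefore take for $a_P$ the de la Vall\'ee Poussin mean
of $b_P$ which preserves those coefficients.
\end{proof}

\begin{lem}\label{3.4}
Let $t\ge2$ and $Q\in\calQ_\delta$. At most $t^{O(1)}$ cubes $Q'\in\calQ_\delta$
satisfy $tQ\cap tQ'\ne\emptyset$. For each of them,
$(\lambda_Q/\lambda_{Q'})^{\pm1}\le t^{O(1)}$, $Q'\subset t^{O(1)}Q$ and
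$Q\subset t^{O(1)}Q'$. The exponents depend only on $n$ and $\delta$.
\end{lem}

\begin{proof}
If $\lambda_Q\ge4\lambda_{Q'}$, the distance between the centers in the maximum
norm is at least $\lambda_Q/4$ and at most $t\lambda_Q^\delta$. Hence
$\lambda_Q/\lambda_{Q'}\le\lambda_Q\le(4t)^{1/(1-\delta)}$. By symmetry, the
ratios of the $\lambda$'s and of the sides are at most $t^{O(1)}$ in all cases.
This gives the inclusions, and the count follows by comparing volumes.
\end{proof}

Let $t\ge2$ be a power of two. A \emph{$t$-pairing} is a finite family of pairs
$(Q_i,Q_i')$ of cubes in $\calQ_\delta$ such that, with $W_i=tQ_i'$, we have
$Q_i\subset W_i$ and the cubes $5W_i$ are disjoint. We write
$\lambda_i=\lambda_{Q_i'}$. A pair $(c,d)$ of finitely supported sequences is
\emph{adapted} to the pairing if $c$ is supported in $\Z^n\times\bigcup Q_i'$,
$d$ is supported in $\Z^n\times\bigcup Q_i$, and
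\[
\|d\|_{l,Q_i}\le\lambda_i^m\,[c]_{l,Q_i'}\qquad\text{for all }l,i .
\]

\begin{lem}\label{3.5}
If $\|d\|_Z\le t^{O(1)}\|c\|_Y$ for all $t$ and all pairs adapted to a
$t$-pairing, then $(Y,Z)$ satisfies $(E_{m,\rho})$.
\end{lem}

\begin{proof}
Let $c,d,t$ satisfy \eqref{dom}, and consider all pairs $(Q,Q')$ in
$\calQ_\delta$ with $Q'\cap tQ\ne\emptyset$. By Lemma \ref{3.4} there is a power
of two $s$, with $2\le s\le t^{O(1)}$, such that $Q\subset sQ'$ for all of them.
Join two distinct pairs when their cubes $5sQ'$ meet. By the same lemma this
graph has degree at most $t^{O(1)}$, so it has a proper coloring with $t^{O(1)}$
colors. Any finite set of pairs of one color is an $s$-pairing.

For each $(l,Q)$ choose $Q'$ meeting $tQ$ with $[c]_{l,Q'}$ maximal. Then
$\|d\|_{l,Q}\le t^{O(1)}\lambda_{Q'}^m[c]_{l,Q'}$. Give the set $\{l\}\times Q$
the color of $(Q,Q')$. The part of $d$ of a given color, divided by $t^{O(1)}$,
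forms an adapted pair with a restriction of $c$. Apply the hypothesis to each
color and add the results.
\end{proof}

When $\rho=1$, many cubes $Q_i'$ have to share one multiplier, so Lemma
\ref{3.3} cannot be applied to each of them. The next lemma uses the fixed
multipliers $U_R$ twice instead.

\begin{lem}\label{3.6}
Let $W_i$ be finitely many cubes whose sides $L_i$ are powers of two, with the
cubes $3W_i$ disjoint, and let $\theta_i>0$. Suppose that
\[
Tc(l,k)=\sum_i\theta_i\sum_{h\in W_i}\widehat U_{L_i}(k-h)\,c(l,h)
\]
satisfies $\|Tc\|_Y\le K\|c\|_Y$ for all finitely supported $c$. If $c,d$ are
finitely supported in $\Z^n\times\bigcup W_i$ and
$\|d\|_{l,W_i}\le\theta_i^2\|c\|_{l,W_i}$ for all $l,i$, then
$\|d\|_Y\le CK^2\|c\|_Y$, where $C$ depends only on $n$ and $Y$.
\end{lem}

\begin{proof}
For $k\in W_i$ only the $i$-th term of $Tc(l,k)$ can be nonzero, and
$\widehat U_{L_i}(k-h)=\pm L_i^{-n/2}$ for all $h\in W_i$. Put
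\[
b=\sum_{l,i}\theta_iL_i^{-n/2}\|c\|_{l,W_i}\one_{\{l\}\times W_i}.
\]
For independent random signs $\epsilon(l,h)$, Khintchine's inequality gives
$b^\kappa\le C\,\mathbb E|T(\epsilon c)|^\kappa$ at every point. By (Y2),
$\|b\|_Y\le CK\|c\|_Y$.

Now fix $l,i$, and give the $L_i^n$ lattice points of $W_i$ equal probability.
The functions $e_k(h)=L_i^{n/2}\widehat U_{L_i}(k-h)$, $k\in W_i$, satisfy the
hypothesis of Lemma \ref{3.2} with constant $2^n$, because
$\|U_{L_i}\|_{L^\infty}\le2^n$. Apply that lemma to $d(l,\cdot)$ on $W_i$, and
multiply the resulting function by $\theta_i^{-1}L_i^{-n/2}$. Doing this for all
$l,i$ produces a sequence $g$ with $|g|\le Cb$ and $|Tg|\ge|d|$. Thus
$\|d\|_Y\le CK\|b\|_Y\le CK^2\|c\|_Y$.
\end{proof}

We can now deduce the results of Section \ref{section2}.

\begin{proof}[Proof of Theorem \ref{2.1}]
Assume $(E_{m,\rho})$. We verify \eqref{model} for $|a|_N\le1$, where $N$ will
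be chosen large. For $Q'\in\calQ_\delta$ let $v_{Q'}=T_a(c\one_{\Z^n\times Q'})$,
and fix a lattice point $h_0\in Q'$. The numbers $v_{Q'}(l,h_0+k)$ are the
Fourier coefficients of
\[
u(x)=\sum_Pa_{l,P}(x)\sum_{h\in P\cap Q'}c(l,h)e^{i(h-h_0)\cdot x}.
\]
By the Leibniz rule,
$\|\partial^\beta u\|_{L^2}\le C\lambda_{Q'}^{m+\delta|\beta|}[c]_{l,Q'}$ for
$|\beta|\le N$. Put $B_1(Q')=2Q'$ and
$B_\nu(Q')=2^\nu Q'\setminus2^{\nu-1}Q'$ for $\nu\ge2$. Parseval's identity gives
\[
\|v_{Q'}\|_{l,B_\nu(Q')}\le C2^{-\nu N}\lambda_{Q'}^m[c]_{l,Q'} .
\]
Write $T_ac=\sum_\nu d_\nu$ with
$d_\nu=\sum_{Q'}v_{Q'}\one_{\Z^n\times B_\nu(Q')}$. By Lemma \ref{3.4} there is
an $N_0\geq 1$, independent of $N$, such that
\[
\|d_\nu\|_{l,Q}\le C2^{-\nu(N-N_0)}\lambda_Q^m\,[c]_{l,2^{\nu N_0}Q}
\qquad(l\in\Z^n,\ Q\in\calQ_\delta).
\]
For large $N$, condition $(E_{m,\rho})$ gives $\|d_\nu\|_Z\le C2^{-\nu}\|c\|_Y$.
Summing over $\nu$ proves \eqref{model}.

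For the converse, assume \eqref{model}, and let $(c,d)$ be adapted to a
$t$-pairing. By Lemma \ref{3.5} it is enough to prove
\begin{equation}\label{goal}
\|d\|_Z\le Ct^N\|c\|_Y .
\end{equation}
Call $(l,i)$ \emph{active} if $\|d\|_{l,Q_i}\ne0$. We first prove \eqref{goal}
under the following assumption:
\begin{itemize}
\item[$(*)$] for each $l$, no $P\in\calQ_\rho$ meets two of the cubes $Q_i'$
for which $(l,i)$ is active.
\end{itemize}
For each active $(l,i)$ apply Lemma \ref{3.3} to $c(l,\cdot)\one_{Q_i'}$ and
$d(l,\cdot)\one_{Q_i}$, with $W=W_i$ and $\theta=\lambda_i^m$. This defines
$\tilde c$ on $\{l\}\times Q_i'$, and $a_{l,P}$ for those $P$ which meet $Q_i'$.
By $(*)$ the definitions do not conflict. Let $\tilde c$ and $a_{l,P}$ be zero
otherwise. The side of $W_i$ is at most $t\lambda_i^\delta$, so Bernstein's
inequality gives $|a|_N\le Ct^N$. The contribution of $Q_i'$ to $T_a\tilde c$ is
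supported in $\Z^n\times5W_i$, and these sets are disjoint. Hence
$|T_a\tilde c|\ge|d|$ everywhere, and \eqref{goal} follows.

In case (1), assumption $(*)$ always holds, because $\calQ_\rho$ refines
$\calQ_\delta$. For any $\rho$ it holds if each $l$ has at most one active $i$,
and we reduce the other cases to this situation.

In case (2), translate both $c\one_{\Z^n\times Q_i'}$ and
$d\one_{\Z^n\times Q_i}$ in the variable $l$ by a vector $\tau_i$. Choose the
$\tau_i$ so far apart that different indices $i$ occupy disjoint sets of
positions. The new pair is adapted and satisfies $(*)$. By (T), the two
quasi-norms have changed by bounded factors.

If $Y=Z=\ell^{p,q}_\omega$, apply \eqref{goal} to each index $i$ separately and
take the $\ell^q$ norm in $i$.

Finally let $Y=Z=\ell^{p,q}_{*,\omega}$. For each $l$ with $d(l,\cdot)\neq0$,
choose an active $(l,i)$ which maximizes
\[
\|(\omega d)(l,\cdot)\|_{\ell^q(Q_i)}\big/\|(\omega c)(l,\cdot)\|_{\ell^q(Q_i')}.
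\]
Restrict $d(l,\cdot)$ to $Q_i$ and $c(l,\cdot)$ to $Q_i'$. Then multiply both by
the factor which restores the value of $\|(\omega c)(l,\cdot)\|_{\ell^q}$. The
new pair is adapted and satisfies $(*)$, while $\|c\|_Y$ is unchanged and
$\|d\|_Y$ has not decreased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2.2}]
Assume \eqref{model} with $\rho=1$ and $Z=Y$. By Theorem \ref{2.1} and Lemma
\ref{3.5}, it suffices to show that $\|d\|_Y\le t^{O(1)}\|c\|_Y$ for pairs
adapted to a $t$-pairing, with $2m$ in place of $m$. Such pairs satisfy
$\|d\|_{l,W_i}\le\lambda_i^{2m}\|c\|_{l,W_i}$.

If $P\in\calQ_1$ meets $W_i$, then $t^{-N_0}\le\lambda_P/\lambda_i\le t^{N_0}$
by Lemma \ref{3.4}, with an integer $N_0=N_0(n,\delta)$. Split the pairing
according to the residue of $\log_2\lambda_i$ modulo $2N_0\log_2t+1$, and treat
each class separately. Within one class, all cubes $W_i$ meeting a given $P$
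have the same $\lambda_i$, and hence the same side $L_i$. We can therefore
define $a_{l,P}=\lambda_i^mU_{L_i}$ if $P$ meets some $W_i$, and $a_{l,P}=0$
otherwise. Then $|a|_N\le t^{O(1)}$. The operator $T$ of Lemma \ref{3.6} with
$\theta_i=\lambda_i^m$ is the restriction to $\Z^n\times\bigcup W_i$ followed by
$T_a$. That lemma thus applies with $K\le t^{O(1)}$, and the implication is
proved.

Now let $\delta\le1/2$. Put $r_j=2^{\lfloor\delta(j-1)\rfloor}$ and
$I_j=\{0,\dots,r_j-1\}^n$, and define
\[
G_j=2^{j-1}\mathbf e+(r_j+1)I_j,\qquad G_j'=2^{j-1}\mathbf e+r_jI_j .
\]
Since $r_j^2\le2^{j-1}$, the cubes $2^{j-1}\mathbf e+r_jh+[0,r_j)^n$, $h\in I_j$,
belong to $\calQ_\delta$ and lie in $A_j$. Each contains exactly one point of
$G_j$ and one point of $G_j'$. Choose an infinite set $J$ of positive integers
such that $r_i>2^j$ whenever $i>j$ are in $J$, and let
\[
\|c\|_Y=\sup_{l,z\in\Z^n}\ \sup_{i\in J}\ \sum_{k\in G_i}|c(l,k+z)| .
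\]
This is an admissible norm for which all translations are isometric.

The Cauchy--Schwarz inequality gives
$\|\widehat a_{l,P}\|_{\ell^1}\le C|a|_n\lambda_P^{m+\delta n/2}$, and each
$A_j$ contains at most $4^n$ cubes of $\calQ_1$. Hence \eqref{model} holds for
$\rho=1$ and $m<-\delta n/2$.

On the other hand, for $i,j\in J$ a translate of $G_i$ meets $G_j'$ in at most
one point. Indeed, if $i>j$, the points of $G_i$ are more than $2^j$ apart in
the maximum norm. If $i\le j$, they are pairwise incongruent modulo $r_i$,
whereas all points of $G_j'$ are congruent modulo $r_i$. So for $j\in J$ the
sequences $c=\one_{\{0\}\times G_j'}$ and $d=2^{jm}\one_{\{0\}\times G_j}$ have
$\|c\|_Y=1$ and $\|d\|_Y=2^{jm}r_j^n$. They satisfy \eqref{dom} with $t=2$.
Thus $(E_m)$ fails for $m>-\delta n$, and Theorem \ref{2.1} (1) gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2.3}]
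Since $\sigma_0\in S^0_{\rho,\delta}$, (1) implies (2).

Assume (2), and put $W_j=2\cdot4^j\mathbf e+[-R_j/2,R_j/2)^n$. Let $c$ be
supported in $\Gamma\times W_j$, with $\Gamma$ and $f$ as in \eqref{test}. Then
$\sigma_0(X,D)f=U_{R_j}f$. By \eqref{exact},
\[
V_\Psi[\sigma_0(X,D)f](l,k)=\sum_{h\in W_j}\widehat U_{R_j}(k-h)\,c(l,h)
\qquad(l\in\Gamma).
\]
Using \eqref{win} and summing over the cosets of $64\Z^n$, we see that Lemma
\ref{3.6} applies to the single cube $W_j$, with $\theta=1$ and with $K$
independent of $j$. Any two finitely supported sequences can be moved into some
$\Z^n\times W_j$ by a common translation in $k$. Hence
$\|d\|_Y\le C\|c\|_Y$ whenever $c,d$ are finitely supported and
$\|d(l,\cdot)\|_{\ell^2}\le\|c(l,\cdot)\|_{\ell^2}$ for all $l$. With
$\|b\|_E=\|b(l)\one_{\{0\}}(k)\|_Y$ we obtain
\begin{equation}\label{amal}
\|c\|_Y\sim\big\|(\|c(l,\cdot)\|_{\ell^2})_l\big\|_E ,
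\end{equation}
first for finitely supported $c$ and then, by (Y1), for all $c$. Since
$\|V_\gamma f(l,\cdot)\|_{\ell^2}=(2\pi)^{n/2}\|\gamma(\cdot-l)f\|_{L^2}$, this
proves (3).

If (3) holds, then $M(Y)=M(Y')$, where the quasi-norm of $Y'$ is the right-hand
side of \eqref{amal}. By Lemma \ref{3.4} the cubes $tQ$ overlap at most
$t^{O(1)}$ times. So $Y'$ satisfies $(E_0)$, and Theorem \ref{2.1} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{2.4}]
By Theorem \ref{2.1} we must show that \eqref{weight} is equivalent to $(E_m)$
for $Y=\ell^{p,q}_w$. Put $p_+=\max(p,2)$, $p_-=\min(p,2)$ and
$\|c\|_*=\|(\|c(l,\cdot)\|_{\ell^2})_l\|_{\ell^p}$. For
$\alpha_k=\|c(\cdot,k)\|_{\ell^p}$, Minkowski's inequality and the nesting of the
$\ell^r$ spaces give $\|\alpha\|_{\ell^{p_+}}\le\|c\|_*\le\|\alpha\|_{\ell^{p_-}}$.
If $\alpha$ is supported in a finite set $A$, H\"older's inequality gives
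\begin{equation}\label{holder}
\|w\alpha\|_{\ell^q}\le\|w\|_{\ell^u(A)}\|\alpha\|_{\ell^{p_+}},\qquad
\|\alpha\|_{\ell^{p_-}}\le\|1/w\|_{\ell^v(A)}\|w\alpha\|_{\ell^q},
\end{equation}
and each of these is an equality for some nonzero $\alpha\ge0$. Thus
\eqref{dom} and \eqref{weight} imply
$\|d\one_{\Z^n\times Q}\|_Y\le t^N\|c\one_{\Z^n\times tQ}\|_Y$. Taking the
$\ell^q$ norm in $Q$ and using Lemma \ref{3.4}, we get $(E_m)$.

For the converse, fix a set of $L$ positions. Consider the sequences $c$
supported in $\Z^n\times A$ whose rows $c(l,\cdot)$ have $\ell^2$ norm one at
these positions and vanish at the others. If $r\in\{2,p\}$ is finite and
$\alpha\ge0$ has $\|\alpha\|_{\ell^r(A)}=1$, we can choose such sequences with
$L^{-1/p}\|c(\cdot,k)\|_{\ell^p}\to\alpha_k$ as $L\to\infty$. For $r=2$, let all
$L$ rows equal $\alpha$. For $r=p$, let each row be a coordinate vector, the
$k$-th one occurring with limiting proportion $\alpha_k^p$. If $p=\infty$, the
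first inequality in \eqref{holder} is an equality for $\alpha=\one_A$, and we
realize this $\alpha$ by using each coordinate vector at least once.

Construct $d$ in this way from an extremal of the first inequality with $A=Q$,
and $c$ from an extremal of the second with $A=tQ$. Then $c$ and $\lambda_Q^md$
satisfy \eqref{dom}, and
$\|d\|_Y/\|c\|_Y\to\|w\|_{\ell^u(Q)}\|1/w\|_{\ell^v(tQ)}$. Hence $(E_m)$ implies
\eqref{weight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{2.5}]
Since $Y$ has property (T), the inclusion is equivalent to $(E_m)$. Assume
$(E_m)$; in this step $\theta=0$ is also allowed. Given $x$ and $\mathbf N$,
choose distinct positions $l_i$ and cubes $Q_i\in\calQ_\delta$ with
$N_i\le|Q_i|<2^nN_i$. Place $x_i$, or its $N_i$ copies, in $\{l_i\}\times Q_i$.
As $\lambda_{Q_i}^m\sim N_i^{-\theta}$, both inequalities in \eqref{dil} follow
from $(E_m)$.

Conversely, assume \eqref{dil} with $\theta>0$, and let $(c,d)$ be adapted to a
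$t$-pairing. For $\iota=(l,i)$ put $K_\iota=|W_i|$. Let $c_\iota$ and $d_\iota$
be the decreasing rearrangements of $|c|$ and $t^{-\theta n}|d|$ on
$\{l\}\times W_i$. Then
$\|d_\iota\|_{\ell^2}\le K_\iota^{-\theta}\|c_\iota\|_{\ell^2}$. Let $A,B$ run
over the powers of two in $[1,K_\iota]$. Since
$d_\iota(B)\le B^{-1/2}\|d_\iota\|_{\ell^2}$ and
$\|c_\iota\|_{\ell^2}\le\sum_AA^{1/2}c_\iota(A)$, we have
\[
d_\iota\le\sum_{A,B}K_\iota^{-\theta}(A/B)^{1/2}c_\iota(A)\,\one_{[B,2B)} .
\]
Group the terms, over all $\iota$, according to whether $A\le B$ or $A>B$, and
according to the integers $\mu,\nu\ge0$ defined by $\min(A,B)=2^\mu$ and
$\max(A,B)=2^{-\nu}K_\iota$. A group contains at most one term for each $\iota$.

For a fixed group, let $y$ consist of $A$ copies of $c_\iota(A)$ for each
$\iota$ occurring in it, so that $\|y\|_Y\le\|c\|_Y$. Let $\mathbf N$ take the
value $\max(A,B)/\min(A,B)$ on the entries belonging to $\iota$. Up to
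rearrangement, a group with $A\le B$ is
$2^{-\theta(\mu+\nu)}D^{1/2+\theta}_{\mathbf N}y$. A group with $A>B$ is
$2^{-\theta(\mu+\nu)}x$, where $D^{1/2-\theta}_{\mathbf N}x=y$. By \eqref{dil},
each group has quasi-norm at most $C2^{-\theta(\mu+\nu)}\|c\|_Y$. Summing, we
get $\|d\|_Y\le Ct^{\theta n}\|c\|_Y$, and Lemma \ref{3.5} gives $(E_m)$.

Finally let $Y=\ell(q,r)$. Repeating every entry $N$ times multiplies the
quasi-norm by a factor comparable to $N^{1/q}$. If $\theta>|1/q-1/2|$, we obtain
\eqref{dil} by splitting $x$ according to the value of $N_i$ and summing a
geometric series.

If $\theta=|1/q-1/2|$, one of the exponents in \eqref{dil} equals $1/q$. Let $x$
consist of $J$ ones, and let $y=D^{1/q}_{\mathbf N}x$ with $N_i=2^i$,
$1\le i\le J$. Let $z=D^{1/q}_{\mathbf N'}y$, where $\mathbf N'$ equals $2^{J-i}$
on the entries coming from $x_i$. Then $z$ consists of $J2^J$ copies of
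$2^{-J/q}$, and
\[
\|x\|_Y\sim\|z\|_Y\sim J^{1/q},\qquad\|y\|_Y\sim J^{1/r}.
\]
For $r\ne q$, the maps $D^{1/q}_{\mathbf N}$ are therefore neither uniformly
bounded nor uniformly bounded below. So the inclusion fails for
$m=-|1/q-1/2|\delta n$, and hence for every larger $m$.
\end{proof}

\end{document}
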